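\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Darboux sums and large continuum]{Sums of Darboux and Continuous Functions when the Continuum is Large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sys}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\res}{\mathord{\restriction}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\begin{document}

\begin{abstract}
Let $\lambda>\aleph_1$ be regular with $\lambda^{<\lambda}=\lambda$. A model is constructed in which $2^{\aleph_0}=\lambda^+$ and, for any family of fewer than $\lambda$ Darboux functions, there is a dense set of nowhere constant continuous functions whose sum with each member of the family is Darboux. Stepr\=ans obtained one such summand for one Darboux function in the Sacks model, where $2^{\aleph_0}=\aleph_2$. Neither ``fewer than $\lambda$'' nor ``dense'' can be strengthened to ``at most $\lambda$'' or ``non-meagre''. In the new model every set of reals of size continuum can be mapped continuously onto the unit interval.
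\end{abstract}
\maketitle

\section{Introduction}

A real function is \emph{Darboux} if it carries intervals to intervals. Adding a continuous function can destroy this property. Under hypotheses such as CH there is even a \emph{universally bad} Darboux function, whose sum with a nowhere constant continuous function is never Darboux \cite{KN}; see also \cite{Ko}. Stepr\=ans \cite{St} proved that ZFC does not provide one, because the iterated Sacks model satisfies:
\begin{itemize}
\item[(P)] For each Darboux $H:\RR\to\RR$ there is a nowhere constant continuous $f$ such that $H+f$ is Darboux.
\end{itemize}
Ciesielski and Pawlikowski \cite{CP} later derived (P) from the following two statements, both true in that model.
\begin{itemize}
\item[(A)] Each $X\subseteq\RR$ of size $\cc$ is mapped onto $[0,1]$ by a uniformly continuous function $\RR\to[0,1]$.
\item[(B)] Each $H:\RR\to\RR$ whose range contains a non-trivial interval is uniformly continuous on a set of size $\cc$.
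\end{itemize}
Statement (A) goes back to Miller \cite{Mi} and (B) to \cite{BCN}. Other models of (A) are constructed in \cite{Co} and \cite{CS}, and an axiomatic treatment is given in \cite{CPA}. All of this work has $\cc=\aleph_2$, and I know of no earlier model of (A) or of (P) with a larger continuum. The standard iterations do not give one: countable support leaves $\cc\le\aleph_2$, while a finite support iteration of regular length $\cc$ adds a $\cc$-Luzin set, which contradicts (A).

It will be shown here that (A), (B) and a strong form of (P) are consistent with $\cc=\lambda^+$, for any regular $\lambda>\aleph_1$ with $\lambda^{<\lambda}=\lambda$. The strong form says that fewer than $\lambda$ Darboux functions always have a common nowhere constant summand, which can be found uniformly close to any given continuous function. For families of size $\aleph_1$ this is false in the Sacks model. Indeed, it will be proved in ZFC that some family of $\dd$ Darboux functions has no common summand. The new model has $\dd=\lambda$, so the bound on the size of the family is exact.

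One point about \cite{St} needs comment. Theorem~4.1 of its arXiv version asserts that, in the Sacks model, the good summands for a given $H$ form a set of second category. That clause is refuted in ZFC by Theorem~\ref{meagre} below, which is why density appears in its place here. The truth of (P) in the Sacks model is not affected, since it is proved again in \cite{CP}.

Several ideas are borrowed. Assembling a ccc forcing of size $\lambda^+$ from approximations of size less than $\lambda$ follows Shelah \cite{Sh}, although the approximations used here are different. Using a perfect set of alternatives to make a continuous image of a new real hit a prescribed value is Miller's idea \cite{Mi}. Forcing a continuous function through prescribed points resembles the work of Abraham and Geschke \cite{AG}, whose covering theorem for large continuum is closely related to (B). Building the summand by prescribing it on disjoint compact sets comes from \cite{St} and \cite{CP}.

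Section~2 gives the two ZFC examples. Section~3 develops the approximations, and Section~4 uses them to prove the consistency result. Some questions are collected in Section~5.

\section{Two Limitations on Sums}

Both examples begin with pairwise disjoint Cantor sets $C_n\subseteq(0,1)$, for $n\geq1$, such that each subinterval of $[0,1]$ contains infinitely many of them. Fix a homeomorphism of $C_n$ with $2^\omega$ and let $C_{n,s}$ be the part of $C_n$ corresponding to $s\in2^{<\omega}$. Binary expansion gives a continuous, at most two-to-one map $h_n$ of $C_n$ onto $[-n,n]$ whose oscillation on $C_{n,s}$ is $2n\cdot2^{-|s|}$. Let $H_0=\bigcup_nh_n$. For every $y$ the set $H_0^{-1}\{y\}$ is countable and dense in $[0,1]$.

\begin{theor}\label{meagre}
There is a Darboux function $H:[0,1]\to\RR$ such that the set of $f\in C[0,1]$ for which $H+f$ is Darboux is meagre.
\end{theor}
\begin{proof}
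Extend $H_0$ by the value $0$. The resulting $H$ takes every value on every interval, so it is Darboux. The set of $f$ for which the compact set $(H+f)[C_n]$ has measure less than $1/k$ is open. It is also dense: approximate $H+f$ on $C_n$ by a locally constant function and apply Tietze's theorem to the difference. Hence, for comeagre many $f$, the range of $H+f$ is contained in the union of a null set and the bounded set $f[[0,1]]$. Being unbounded, this range is not an interval.
\end{proof}

\begin{theor}\label{dbad}
There is a family of at most $\dd$ Darboux functions such that, for every nowhere constant continuous $f$, some member $H$ of the family has $H+f$ not Darboux.
\end{theor}
\begin{proof}
The space $C[0,1]$ is a union of $\dd$ equicontinuous families, so it suffices to find one $H$ for each such family $\mathcal K$. Choose the $C_n$ so thin that each $f\in\mathcal K$ oscillates by at most $2^{-|s|}$ on $C_{n,s}$. Given $f\in\mathcal K$ and $n$, let $N_k(t)$ count the $s\in2^k$ with $t\in(f+h_n)[C_{n,s}]$. Then $\int N_k\le2n+1$, and $N_k(t)$ increases to the number of solutions of $f(x)+h_n(x)=t$. This is Banach's indicatrix argument, and it shows that $(f+H_0)^{-1}\{t\}$ is countable for almost every $t$.

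List the nowhere constant members of $\mathcal K$ as $f_\alpha$, in length at most $\cc$. Inductively choose $t_\alpha>\max f_\alpha$ such that $R_\alpha=(f_\alpha+H_0)^{-1}\{t_\alpha\}$ is countable and $H_0[R_\alpha]$ is disjoint from $H_0[R_\beta]$ for all $\beta<\alpha$. This is possible because $H_0$ is countable-to-one, so the last requirement excludes fewer than $\cc$ values of $t_\alpha$. Let $H$ agree with $H_0$ on $\bigcup_nC_n\setminus\bigcup_\alpha R_\alpha$ and be $0$ on the rest of $[0,1]$. Extend it periodically.

The points removed from $H_0^{-1}\{y\}$ belong to a single $R_\alpha$, and hence to the nowhere dense set $f_\alpha^{-1}\{t_\alpha-y\}$. So $H$ takes every value on every interval. On $[0,1]$ the function $H+f_\alpha$ is unbounded in both directions and omits $t_\alpha$.
\end{proof}

\section{Systems of Patterns}

Fix a regular $\lambda>\aleph_1$ with $\lambda^{<\lambda}=\lambda$. Let $\kappa=\lambda^+$ and $E=\{\delta<\kappa:\operatorname{cf}\delta=\lambda\}$.

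The following picture may help. A point of a frame is one run of an iteration of length $\kappa$, and $d(i,j)$ is the first stage at which the runs $i$ and $j$ differ. A letter of level $\alpha$ is an event which is settled by stage $\alpha$. An approximation specifies which finite sets of events, in finitely many runs, can occur together. Only one run will be used in the end. The others serve to keep new reals distinct and to maintain the chain condition.

\begin{defin}
A \emph{letter} is a member $a$ of $\kappa\times\lambda$, and its \emph{level} $\ell(a)$ is its first coordinate. A \emph{frame} is a finite non-empty set $I$ with a symmetric function $d:I^2\to\kappa+1$ such that $d(i,i)=\kappa$ and $d(i,k)\geq\min\{d(i,j),d(j,k)\}$. For $\alpha<\kappa$ write $i\sim_\alpha j$ if $d(i,j)>\alpha$. The inequality says exactly that each $\sim_\alpha$ is an equivalence relation.

A \emph{pattern} on $I$ is a finite set of \emph{entries} $(a,i)$, where $a$ is a letter and $i\in I$. Entries $(a,i)$ and $(b,j)$ \emph{meet at} $\alpha$ if $\alpha\le\min\{\ell(a),\ell(b)\}$ and $i\sim_\alpha j$. A \emph{$u$-map} between patterns is a function on entries which preserves letters and, for each $\alpha\in u$, sends entries meeting at $\alpha$ to entries meeting at $\alpha$.
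\end{defin}

Points of frames are taken from a fixed countable set and are renamed freely. Suppose that $p$ and $q$ are patterns on frames $I$ and $J$ extending $F$, renamed so that $I\cap J=F$. Their \emph{sum} $p\oplus_Fq$ is $p\cup q$ on the frame $I\cup J$, where
\[
d(i,j)=\max_{k\in F}\min\{d(i,k),d(k,j)\}\qquad(i\in I,\ j\in J).
\]
Thus $i\sim_\alpha j$ if and only if $i\sim_\alpha k\sim_\alpha j$ for some $k\in F$. The one point frame and its point are both denoted by $\bullet$. To \emph{attach} at $i$ a pattern whose frame contains $\bullet$ is to identify $\bullet$ with $i$ and form the sum over this point.

\begin{defin}
A \emph{system} $A$ consists of a set $L_A$ of fewer than $\lambda$ letters, whose set of levels is denoted by $u_A$, and a collection of patterns in these letters, called \emph{consistent}, which includes the empty patterns. Let $P_A(F)$ be the set of consistent patterns on frames extending $F$. Put $p\le q$ if $p$ contains a copy of $q$ under a $d$-preserving injection fixing $F$. Two conditions are required.
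\begin{itemize}
\item[(S1)] If there is a $u_A$-map from $p$ to a consistent pattern, then $p$ is consistent.
\item[(S2)] $P_A(F)$ is ccc for every frame $F$.
\end{itemize}
A system $B$ \emph{extends} $A$, written $A\sqsubseteq B$, if $L_A\subseteq L_B$, the two systems agree on the consistency of patterns in the letters of $A$, and, for every $F$, each predense subset of $P_A(F)$ is predense in $P_B(F)$.
\end{defin}

The phrase ``$p$ maps to $q$'' will refer to a $u$-map for the levels of the system in question. By (S1), consistency is not affected by points which carry no entries. It passes to subpatterns, and it survives \emph{copying} an entry $(a,i)$ to a point $j\sim_{\ell(a)}i$. Moreover, $p$ and $q$ are compatible in $P_A(F)$ if and only if $p\oplus_Fq$ is consistent, because the sum maps to every common extension. Hence $A\sqsubseteq B$ implies that each $P_A(F)$ is completely embedded in $P_B(F)$.

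Write $P_A$ for $P_A(\bullet)$, and identify letters and finite sets of letters with patterns on $\bullet$. Letters $x[s]$, for $s\in2^{<\omega}$, \emph{name a real} $x$ in $A$ if each set $\{x[s]:s\in2^n\}$ is predense in $P_A$, and $x[s]$ is incompatible with $x[s']$ whenever $s$ and $s'$ are incomparable. This persists in extensions of $A$. It allows $x\res n$ to be \emph{decided} at any point $i$ of a consistent pattern, by adding an entry $(x[s],i)$ with $s\in 2^n$ and keeping consistency. If the letters have level at most $\alpha$, then decisions at $\sim_\alpha$-equivalent points agree.

Three ways of extending systems are needed. For the first, let $A$ be a system and $\alpha<\kappa$. Let $T$ be a countable partially ordered set of new letters of level $\alpha$, called \emph{stems}. Let $Z$ be a set of fewer than $\lambda$ further new letters of level at least $\alpha$, called \emph{marks}. For $z\in Z$ and $\tau\in T\cup\{*\}$ let $W(z,\tau)\subseteq P_A$ be a set of \emph{witnesses}, all of whose letters have level at most $\ell(z)$.

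An \emph{expansion} of a pattern $p$ is formed as follows. For each entry $(z,j)$ of $p$ with $z\in Z$, and each $\tau$ which is either $*$ or a stem occurring in $p$ at a point $\sim_\alpha j$, attach at $j$ a member of $W(z,\tau)$. Then delete all stems and marks. Declare $p$ to be $B$-consistent if stems at $\sim_\alpha$-equivalent points are comparable and some expansion of $p$ is $A$-consistent.

\begin{lemma}\label{mark}
$B$ is a system extending $A$. In $P_B$ the set $W(z,\tau)$ is predense below $\{z,\tau\}$. If $T=\emptyset$, then $z$ is the Boolean join of $W(z,*)$.
\end{lemma}
\begin{proof}
Let $h$ be a $u_B$-map from $p$ to a consistent $q$. A stem and a stem or mark which meet at $\alpha$ have images which meet at $\alpha$. So $p$ satisfies the comparability requirement, and it can be expanded by using for each mark the witnesses used for its image. Map this expansion to that of $q$ by $h$ on the old entries and by the identity on each attached witness. Here and below, an entry with several origins is treated using any one of them. Each entry of the expansion arises from an entry of $p$ of at least the same level. If two entries arising from different entries of $p$ meet at $\beta\in u_A$, then their points are $\sim_\beta$-equivalent to the points of those entries, which therefore meet at $\beta$. So do their images under $h$, and hence so do the images of the two given entries. This proves (S1).

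Given uncountably many members of $P_B(F)$, it may be assumed that, for each $k\in F$, they all have the same set of stems in the $\sim_\alpha$-class of $k$. Two of them have compatible expansions. In their sum no mark sees a new stem, so the sum of these expansions contains an expansion of the sum. This proves (S2).

If $\bar p$ is an expansion of $p\in P_B(F)$ and $w\in P_A(F)$, then $\bar p\oplus_Fw$ is an expansion of $p\oplus_Fw$. It follows that $A\sqsubseteq B$. The remaining assertions hold because attaching a second copy of a witness already present gives a pattern which maps to the original one.
\end{proof}

The case $T=\emptyset$ will be called \emph{defining} the letters in $Z$. In particular, any $P_A$-name for a member of $2^\omega$ can be named by letters of any prescribed level $\geq\sup u_A$ in an extension of $A$.

The second construction is an amalgamation. When a level $\delta$ has been fixed, letters of level less than $\delta$ are called \emph{lower} and the others \emph{upper}.

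\begin{defin}
Let $\delta\in u_B$. A system $B'$ is a \emph{shift} of $B$ at $\delta$ if there are a bijection $a\mapsto a'$ from $L_B$ to $L_{B'}$ fixing the lower letters, and an order isomorphism $\alpha\mapsto\alpha'$ from $u_B$ to $u_{B'}$ with $\ell(a')=\ell(a)'$, such that corresponding patterns are either both consistent or both inconsistent. Here $p$ on $(I,d)$ \emph{corresponds} to $\{(a',i):(a,i)\in p\}$ on $(I,d')$ provided that
\begin{equation}\label{corr}
d(i,j)>\alpha\iff d'(i,j)>\alpha'\qquad(\alpha\in u_B).
\end{equation}
\end{defin}

If a frame structure $d'$ satisfying \eqref{corr} is given on a non-empty subset of $I$, then it extends to $I$. To add a point $k$, choose an earlier point $j$ for which $\beta=d(k,j)$ is largest, so that $d(k,i)=\min\{\beta,d(j,i)\}$ for all earlier $i$. Put $d'(k,i)=\min\{\beta^\circ,d'(j,i)\}$, where $\beta^\circ=(\min(u_B\setminus\beta))'$, or $\beta^\circ=\kappa$ if $u_B\setminus\beta$ is empty.

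Now let $B'$ be a shift of $B$ at $\delta$, let $B\sqsubseteq C$, and suppose that all levels of $C$ are below $\delta'$. Put $e(\beta)=\beta$ for $\beta<\delta$. For $\delta\le\beta\le\kappa$ let $e(\beta)$ be the least $\alpha\in u_B\setminus\delta$ with $\alpha'\geq\beta$, or $\kappa$ if there is none. Then $e$ is non-decreasing, and $e(\beta)>\alpha\iff\beta>\alpha'$ for $\alpha\in u_B$. For a frame $I$ let $\hat I=I\cup I^*$, where $I^*$ is a disjoint copy of the set $I$ and
\[
d(i^*,j^*)=e(d(i,j)),\qquad d(i,j^*)=\min\{d(i,j),\delta\}.
\]
This is a frame: for $\alpha<\delta$ the relation $\sim_\alpha$ ignores stars, and for $\alpha\geq\delta$ it is a disjoint union of two equivalence relations. If $p$ is a pattern on $I$ with letters in $L_C\cup L_{B'}$, form $\hat p$ on $\hat I$ by replacing $(a',i)$ with $(a,i^*)$ for each upper letter $a$ of $B$. Declare $p$ to be $D$-consistent if $\hat p$ is $C$-consistent.

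\begin{lemma}\label{amal}
$D$ is a system extending both $C$ and $B'$.
\end{lemma}
\begin{proof}
Consider two entries of $\hat p$ and $\alpha\in u_C$. If $\alpha<\delta$, or if both entries are unstarred, they meet at $\alpha$ exactly when their originals do. If $\alpha\geq\delta$, a starred and an unstarred entry do not meet. Two starred entries of level at least $\alpha\geq\delta$ meet at $\alpha$ exactly when their originals meet at $\beta'$ for all $\beta\in u_B\cap[\delta,\alpha]$. So a $u_D$-map from $p$ to $q$ induces a $u_C$-map from $\hat p$ to $\hat q$, which gives (S1). Since $e$ is monotone, $\widehat{p\oplus_Fq}=\hat p\oplus_{\hat F}\hat q$, which gives (S2).

Let $p\in P_D(F)$. For $w\in P_C(F)$, the patterns $\widehat{p\oplus_Fw}$ and $\hat p\oplus_Fw$ differ only by points carrying no entries. Hence $C\sqsubseteq D$.

For a pattern $w$ on $J\supseteq F$ in the letters of $B'$, let $w^*=\{(a,j^*):(a',j)\in w\}$, a pattern on $J^*$. It corresponds to $w$. Lower entries can be moved between $j$ and $j^*$, so $\widehat{p\oplus_Fw}$ is consistent if and only if $\hat p\oplus_{F^*}w^*$ is. Taking $p$ empty shows that $D$ and $B'$ agree on consistency.

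Let $\mathcal D$ be predense in $P_{B'}(F)$. By the remark following \eqref{corr}, each $q\in P_B(F^*)$ corresponds to some $q'\in P_{B'}(F)$, and then $q\oplus_{F^*}w^*$ corresponds to $q'\oplus_Fw$. Therefore $\{w^*:w\in\mathcal D\}$ is predense in $P_B(F^*)$, and so in $P_C(F^*)$. Applying this to $\hat p$ shows that $p$ is compatible with a member of $\mathcal D$.
\end{proof}

\begin{lemma}\label{sep}
Let $D$ be as above with $C=B$. Suppose that $x$ is named in $B$ by upper letters, that $x'$ is named by their shifts, and that $P_D$ forces $x\neq x'$. Let $y$ be any real named in $B$, and let $p$ be a $B$-consistent pattern with points $i\not\sim_\delta j$. Then $p\cup\{(x[s],i),(y[r],j)\}$ is consistent for some incomparable $s$ and $r$.
\end{lemma}
\begin{proof}
Regard $p$ as a member of $P_B$ with $\bullet=i$, and let $p'\in P_{B'}$ correspond to it. The pattern $\widehat{p\oplus_\bullet p'}$ maps to $p$ by sending each entry to its original. So $p\oplus_\bullet p'\in P_D$, and it is compatible with $\{x[s],x'[s']\}$ for some incomparable $s$ and $s'$. Hence
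\[
q=\widehat{p\oplus_\bullet p'}\cup\{(x[s],i),\ (x[s'],i^*),\ (y[r],j)\}
\]
is consistent for some $r$ longer than $s$ and $s'$. If $r$ is incomparable with $s$ there is nothing more to do. Otherwise $r$ is incomparable with $s'$. Map $p\cup\{(x[s'],i),(y[r],j)\}$ to $q$ by sending the upper entries at points $\sim_\delta i$ to their starred copies and fixing the others. A moved and a fixed entry can meet only at a level $\alpha<\delta$. In that case both of their points are $\sim_\alpha i$, so their images meet at $\alpha$ as well. Now apply (S1).
\end{proof}

The third construction replaces the upper part of a generic filter by a perfect set of copies of it, indexed by $2^\omega$. Fix a system $A$ and $\delta\in u_A$. For each upper letter $a$ and each $s\in2^{<\omega}$ choose a new letter $a^s$ of the same level. It is meant to say that $a$ holds in all copies whose index extends $s$. Let $A^\dagger$ have these letters together with the lower letters of $A$.

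Let $p$ be a pattern on $I$ whose superscripts have length at most $n$. Its \emph{unfolding} $p^{[n]}$ is a pattern on $I\times2^n$, where
\[
d((i,s),(j,s'))=\begin{cases}d(i,j)&\text{if }s=s',\\ \min\{d(i,j),\delta\}&\text{otherwise.}\end{cases}
\]
It has the entry $(a,(i,s))$ if either $a$ is lower and $(a,i)\in p$, or $(a^r,i)\in p$ for some $r\subseteq s$. Declare $p$ to be $A^\dagger$-consistent if $p^{[n]}$ is $A$-consistent.

The choice of $n$ does not matter, because $p^{[n]}$ and $p^{[n+1]}$ map to each other by $s\mapsto s^\frown0$ and by restriction. A map between patterns induces one between their unfoldings by keeping the second coordinate fixed. Also $(p\oplus_Fq)^{[n]}=p^{[n]}\oplus_{F\times2^n}q^{[n]}$. So $A^\dagger$ is a system. The next lemma says that any real available at level $\delta$ may be used to select one of the copies.

\begin{lemma}\label{select}
Suppose that $A^\dagger\sqsubseteq D$, that $L_D$ contains no upper letter of $A$, and that $t$ is named in $D$ by letters of level at most $\delta$. Form $D^+\sqsupseteq D$ by defining each upper letter $a$ of $A$ as the join of the conditions $\{t[s],a^s\}$, for $s\in2^{<\omega}$. Then $A\sqsubseteq D^+$.
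\end{lemma}
\begin{proof}
Let $q$ be a pattern on $I$ in the letters of $A$. If it is $A$-consistent, then the witnesses $\{t[\emptyset],a^\emptyset\}$ give a $D$-consistent expansion. Conversely, take a $D$-consistent expansion and, for a large $n$, decide $t\res n=s_i$ at each $i\in I$. Since $s_i=s_j$ when $i\sim_\delta j$, the map $i\mapsto(i,s_i)$ preserves $d$. It sends $q$ into the unfolding of the $A^\dagger$-part of the expansion, so $q$ is $A$-consistent.

Now let $\mathcal D\subseteq P_A(F)$ be predense. An \emph{$n$-selection} is a function $\vec s:F\to2^n$ which is constant on $\sim_\delta$-classes. Given $w\in P_A(F)$ and a point $k$ of its frame, put $s_k=\vec s(i)$ if $k\sim_\delta i\in F$, and $s_k=\emptyset$ if there is no such $i$. Obtain $w^{\vec s}$ from $w$ by replacing each upper entry $(a,k)$ with $(a^{s_k},k)$.

Suppose that $p\in P_{A^\dagger}(F)$ has superscripts of length at most $n$, and that $\vec s$ is an $n$-selection. Identify $F$ with its isometric copy $\{(i,\vec s(i)):i\in F\}$ in the frame of $p^{[n]}$. Choose $w\in\mathcal D$ such that $p^{[n]}\oplus_Fw$ is consistent. Map $(p\oplus_Fw^{\vec s})^{[n]}$ to this pattern by the identity on $p^{[n]}$ and by $(a,(k,r))\mapsto(a,k)$ on the entries arising from $w$.

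To see that this is a $u_A$-map, only mixed pairs need checking. Suppose that an entry of $p^{[n]}$ at $(i,r')$ meets $(a,(k,r))$ at $\alpha$. Then $i\sim_\alpha j\sim_\alpha k$ for some $j\in F$. If $\alpha\geq\delta$, then $a$ is upper and $r'=r=s_k=\vec s(j)$. So, whatever $\alpha$ is, $(i,r')\sim_\alpha(j,\vec s(j))$, and the images meet at $\alpha$. Thus $p\oplus_Fw^{\vec s}$ is consistent, and its superscripts still have length at most $n$.

Repeating this for each of the finitely many $n$-selections shows that the following set $\mathcal E$ is dense in $P_{A^\dagger}(F)$. A condition is in $\mathcal E$ if, for some $n$, for every $n$-selection $\vec s$ it lies below $w^{\vec s}$ for some $w\in\mathcal D$.

Any $q\in P_{D^+}(F)$ can be extended to lie below a member of $\mathcal E$ and then, for the associated $n$, to decide $t\res n$ at the points of $F$. These decisions form a selection $\vec s$, and $q$ contains a copy of $w^{\vec s}$ for some $w\in\mathcal D$. At each point $k$ of this copy the letter $t[s_k]$ can be added, either by copying it from $F$ or because $s_k=\emptyset$. Each upper entry of $w$ now has a witness present, so it too can be added. Hence $q$ is compatible with $w$.
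\end{proof}

Let $\Sys$ be the set of all systems, with extensions regarded as stronger conditions.

\begin{lemma}\label{prep}
\begin{enumerate}
\item The intersection of fewer than $\lambda$ dense open subsets of $\Sys$ is dense.
\item Let $S\subseteq E$ be stationary and, for $\delta\in S$, let $A_\delta$ be a system with $\delta\in u_{A_\delta}$. There is a stationary $S'\subseteq S$ such that, for $\delta<\delta'$ in $S'$, the levels of $A_\delta$ are below $\delta'$ and $A_{\delta'}$ is a shift of $A_\delta$ at $\delta$ taking $\delta$ to $\delta'$. The shifts can be required to respect distinguished families of letters indexed by a fixed set of size less than $\lambda$.
\item $\Sys$ has the $\kappa$-chain condition.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of a continuous $\sqsubseteq$-chain of length less than $\lambda$ is a system extending each member of the chain. Only (S2) needs comment. It holds because the union of a continuous chain of ccc orders under complete embeddings is ccc, by the usual argument for finite support iterations. So the dense sets in (1) can be met one at a time, taking unions at limits.

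For (2), the levels of $A_\delta$ below $\delta$ are bounded in $\delta$. By Fodor's lemma and $\lambda^{<\lambda}=\lambda$, the set of lower letters is constant on a stationary set. Enumerate the upper letters of each $A_\delta$ in length less than $\lambda$. By (S1), the consistency of a pattern depends only on its entries and on the relations $\sim_\alpha$ for $\alpha\in u_{A_\delta}$. There are fewer than $\lambda$ possibilities for these data, so there are at most $\lambda$ isomorphism types of enumerated systems with distinguished letters. Fix the type on a stationary set and intersect with a suitable club.

For (3), index $\kappa$ given systems by $E$, and use Lemma~\ref{mark} to add a letter of level $\delta$ to the system with index $\delta$. Then apply (2) and Lemma~\ref{amal}.
\end{proof}

\section{Darboux Functions and the New Model}

Let $G$ be $\Sys$-generic over $V$, let $P=\bigcup_{A\in G}P_A$, and let $\Gamma$ be $P$-generic over $V[G]$. The model is $V[G][\Gamma]$.

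By Lemma~\ref{prep}, $\Sys$ preserves cofinalities and adds no sequences of length less than $\lambda$, and any fewer than $\lambda$ members of $G$ have a common extension in $G$. For $A\in G$ the order $P_A$ is completely embedded in $P$. Any $\aleph_1$ members of $P$ form a set in $V$ contained in one $P_A$, so $P$ is ccc. Thus all cofinalities are preserved, and $\cc\le|P|^{\aleph_0}\le\kappa$ in the model. By Lemma~\ref{mark} and genericity, any fewer than $\lambda$ reals of the model are named by letters in a single member of $G$.

For $\delta\in E$, apply Lemma~\ref{mark} with no marks and with stems $\eta_\delta[s]$ of level $\delta$, ordered like $2^{<\omega}$. The stems name a real $\eta_\delta$ with the following property, which persists in extensions. If $F=\{i,j\}$ and $d(i,j)=\delta$, then the patterns $\{(\eta_\delta[s],i),(\eta_\delta[s'],j)\}$ with $s$ and $s'$ incomparable are predense over $F$. By genericity, such letters can be fixed in $V[G]$ for every $\delta\in E$.

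\begin{lemma}\label{basic}
In the model the reals $\eta_\delta$ are distinct, $\cc=\kappa$ and $\pp\geq\lambda$.
\end{lemma}
\begin{proof}
Let $\gamma<\delta$ be in $E$, let $A\in G$ name both reals, and let $p\in P_A$ be a pattern on $I$. Give $I\times2$ the distances used for unfolding at $\delta$, and put the entries of $p$ on both halves. The result maps to $p$, so it is consistent. Decide incomparable initial segments of $\eta_\delta$ at $(\bullet,0)$ and $(\bullet,1)$. Then decide a longer initial segment of $\eta_\gamma$ at these two points. It is the same at both, so one of the halves is an extension of $p$ forcing $\eta_\gamma\neq\eta_\delta$. Hence $\cc=\kappa$.

Suppose that $A$ names the characteristic functions of fewer than $\lambda$ sets $Y_\xi\subseteq\omega$, whose finite intersections are forced to be infinite. Choose $\alpha$ above $u_A$. Apply Lemma~\ref{mark} with stems $s\in2^{<\omega}$ and marks $z_{\xi,n}$, all of level $\alpha$. Let $W(z_{\xi,n},*)$ consist of the empty condition. Let $W(z_{\xi,n},s)$ consist of the conditions $Y_\xi[r]$ such that $|r|\geq|s|$ and $s(k)\le r(k)$ for $n\le k<|s|$.

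Given a condition, let $s$ be the longest stem in the $\sim_\alpha$-class of $\bullet$, or the empty sequence if there is none. Any $z_{\xi,|s|}$ can be added at $\bullet$. Also, a consistent expansion can be extended so as to decide at $\bullet$ initial segments, with a common element $k\geq|s|$, of the finitely many $Y_\xi$ marked in this class. Copying these decisions to the marked points provides witnesses for the stem $s^\frown0\cdots0^\frown1$ of length $k+1$. So the generic stems describe an infinite set almost contained in each $Y_\xi$. By density, $\pp\geq\lambda$.
\end{proof}

The next lemma is the central one. Addition of binary sequences is coordinatewise modulo $2$.

\begin{lemma}\label{key}
In the model, let $\mu<\lambda$ and, for each $\xi<\mu$, let $\langle x^\xi_\delta:\delta\in E\rangle$ be a one-to-one sequence in $2^\omega$. Suppose that either $y_\delta=0$ for all $\delta$ or $y_\delta=\eta_\delta$ for all $\delta$. Then there is a continuous $\Phi:2^\omega\to2^\omega$ with the following property. For each $\xi<\mu$ there is $r\in2^{<\omega}$ such that, for every $t\in2^\omega$ extending $r$,
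\[
|\{\delta\in E:\Phi(x^\xi_\delta)=t+y_\delta\}|=\kappa .
\]
\end{lemma}
\begin{proof}
Work in $V$. Let $A^*$ decide $\mu$ and force that $P$ forces the hypothesis. It suffices to find an extension of $A^*$ which forces that $P$ forces the conclusion. For each $\delta\in E$ above the levels of $A^*$, choose $A_\delta\sqsupseteq A^*$ forcing that $y_\delta$ is named by specified letters of $A_\delta$ of level $\delta$, and that the $x^\xi_\delta$ are named by specified letters of $A_\delta$ of a common level $\geq\delta$.

Fix $\delta$ for the moment and write $A$, $x^\xi$, $y$ for $A_\delta$, $x^\xi_\delta$, $y_\delta$. Form $A^\dagger$ at $\delta$ and extend it to $B_\delta$ by Lemma~\ref{mark}, choosing all new letters outside $L_A$. The stems have level $0$ and represent the functions $\tau:2^k\to2^m$, for $k,m\in\omega$. They are ordered by refinement: $\tau_1:2^{k_1}\to2^{m_1}$ refines $\tau$ if $k_1\geq k$, $m_1\geq m$ and $\tau_1(\sigma)\res m=\tau(\sigma\res k)$ for all $\sigma$. The marks are $z^\xi_r$, for $\xi<\mu$ and $r\in2^{<\omega}$, and have the same level as the letters for $x^\xi$.

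The set $W(z^\xi_r,*)$ consists of the empty condition. The set $W(z^\xi_r,\tau)$ consists of the consistent finite sets $w$ of letters of the forms $x^\xi[\sigma]^{s'}$ and $y[\nu]^{s''}$ with the following property. For some $n\geq\max\{|r|,m\}$ and every $s\in2^n$ extending $r$, there are $x^\xi[\sigma]^{s'}$ and $y[\nu]^{s''}$ in $w$ such that
\begin{equation}\label{wit}
s',s''\subseteq s,\qquad|\sigma|\geq k,\qquad|\nu|\geq m,\qquad\tau(\sigma\res k)=s\res m+\nu\res m .
\end{equation}
A witness for a stem is also a witness for all coarser stems. Informally, $z^\xi_r$ promises that $\Phi(x^\xi)=t+y$ in the copy with index $t$, for every $t\supseteq r$.

Apply Lemma~\ref{prep}(2) to the $A_\delta$ and then to the $B_\delta$. This gives a stationary $S$ on which the shifts respect the naming letters, the stems and the marks. If $\delta<\delta'$ are in $S$, then the amalgam of $A_\delta$ and $A_{\delta'}$ forces $x^\xi_\delta\neq x^\xi_{\delta'}$. So the conclusion of Lemma~\ref{sep} holds in $A_\delta$ for each $x^\xi_\delta$. From now on fix $\delta\in S$, keep the abbreviations above, and write $B=B_\delta$.

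\smallskip
\noindent{\bf Claim 1.} For any $p\in P_B$ and all sufficiently large $m$, some stem with values in $2^m$ can be added to $p$ at $\bullet$.

\smallskip
Let $\tau_0:2^{k_0}\to2^{m_0}$ be the finest stem of $p$ in the $\sim_0$-class of $\bullet$, if there is one, and let $m\geq m_0$. Let $\bar p$ be a consistent expansion and take $n\geq m$ large. Consider the triples $(\xi,i,s)$ such that $i\sim_0\bullet$ and $(z^\xi_r,i)\in p$ for some $r\subseteq s\in2^n$.

Extend $\bar p^{[n]}$ in two steps, without changing its frame. First, for any two triples $(\xi,i,s)$ and $(\zeta,j,s')$ with $(i,s)\not\sim_\delta(j,s')$, use Lemma~\ref{sep} to decide incomparable initial segments of $x^\xi$ at $(i,s)$ and of $x^\zeta$ at $(j,s')$. Then, for a large $k\geq k_0$ and each triple $(\xi,i,s)$, decide $x^\xi\res k=\sigma$ and $y\res m=\nu$ at $(i,s)$.

Two triples with the same $\sigma$ have $\sim_\delta$-equivalent points, and so they have the same $s$ and the same $\nu$. Hence $\sigma\mapsto s\res m+\nu$ is a well defined partial function from $2^k$ to $2^m$. It is compatible with $\tau_0$ because of the witnesses already in $\bar p$. Extend it to a stem $\tau$ refining $\tau_0$. For each entry $(a,(i,s))$ added to $\bar p^{[n]}$, add $(a^s,i)$ to $\bar p$. All these letters $a$ are upper, so the new pattern unfolds to the extended one and is consistent. It contains all the witnesses required by $\tau$. This proves the claim.

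\smallskip
By Claim~1 the stems in $\Gamma$ determine a continuous $\Phi$, by the rule $\Phi(v)\res m=\tau(v\res k)$. Let $g^\xi_r\in P_B$ have the frame $\{\bullet,\circ\}$, with $d(\bullet,\circ)=\delta$, and the single entry $(z^\xi_r,\circ)$.

\smallskip
\noindent{\bf Claim 2.} For each $\xi$, the set $\{g^\xi_r:r\in2^{<\omega}\}$ is predense in $P_B$.

\smallskip
Let $p\in P_B$. By Claim~1 it may be assumed that $p$ has a finest stem $\tau:2^k\to2^m$ in the $\sim_0$-class of $\bullet$. Take a consistent expansion $\bar p$, attach the point $\circ$ at $\bullet$, and unfold. Decide $x^\xi\res k=\sigma$ and $y\res m=\nu$ at one of the points $(\circ,s)$. These points are equivalent to one another at all levels below $\delta$, and none is $\sim_\delta$-equivalent to any other point. So, by (S1), the same two letters can be put at all of them. This means that $x^\xi[\sigma]^\emptyset$ and $y[\nu]^\emptyset$ can be added to $\bar p$ at $\circ$. They form a witness for $z^\xi_r$ and $\tau$, where $r=\tau(\sigma)+\nu$. So $p$ is compatible with $g^\xi_r$, proving the claim.

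\smallskip
Define letters of level $\delta$, outside $L_A$, naming the real $0$, and apply Lemma~\ref{select} with $t=0$. This gives $B^+$ extending both $B$ and $A$, and hence $A^*$. By Claim~2 it remains to show that $(B^+,g^\xi_r)$ forces that $r$ is as required for $\xi$.

So let $C\sqsupseteq B^+$, let $p\le g^\xi_r$ in $P_C$, let $t$ be a real named in $C$ such that $p$ forces $r\subseteq t$, and let $\gamma<\kappa$. Choose $\delta'\in S$ above $\gamma$ and above all levels of $C$. Let $D$ be the amalgam of $C$ and $B_{\delta'}$ given by Lemma~\ref{amal}. The letters for $t$ have level below $\delta'$. So Lemma~\ref{select}, applied to $A_{\delta'}$ and $t$, gives $D^+$ extending both $D$ and $A_{\delta'}$.

Let $z'$ be the shift of $z^\xi_r$ and let $q=p\cup\{(z',\bullet)\}$. Apart from points carrying no entries, $\hat q$ is $p\oplus_\bullet g^\xi_r$. Hence $q\in P_D$. Suppose that $D^+\in G$ and $q\in\Gamma$, and let $\tau:2^k\to2^m$ be a stem in $\Gamma$. By Lemma~\ref{mark}, $\Gamma$ contains a witness for $z'$ and $\tau$. Apply \eqref{wit} with $s=t\res n$. By the definition of $D^+$, the letters $x^\xi_{\delta'}[\sigma]$ and $y_{\delta'}[\nu]$ are in $\Gamma$, and so
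\[
\tau(x^\xi_{\delta'}\res k)=(t+y_{\delta'})\res m .
\]
Since $\tau$ was arbitrary, $(D^+,q)$ forces $\Phi(x^\xi_{\delta'})=t+y_{\delta'}$. As $\delta'>\gamma$, the lemma follows by density.
\end{proof}

\begin{lemma}\label{pieces}
In the model, let $\mu<\lambda$. For each $\xi<\mu$ let $X_\xi\subseteq\RR$ have size $\cc$, and let $H_\xi:X_\xi\to\RR$ either be constant or have a non-trivial interval in its range. Then there are pairwise disjoint compact sets of irrationals $K_\xi\subseteq\overline{X_\xi}$ and continuous functions $h_\xi:K_\xi\to\overline{H_\xi[X_\xi]}$ and $g_\xi:K_\xi\to[-1,1]$ such that $g_\xi$ maps
\[
\{x\in K_\xi\cap X_\xi:H_\xi(x)=h_\xi(x)\}
\]
onto $[-1,1]$.
\end{lemma}
\begin{proof}
Identify $\RR$ with $2^\omega$ by a bijection which is a homeomorphism from the irrationals onto a co-countable set.

For each $\xi$ there is a function $h_\xi$, continuous on the irrationals, which agrees with $H_\xi$ on a set $Y_\xi\subseteq X_\xi$ of size $\cc$. This is trivial if $H_\xi$ is constant. Otherwise let $\iota$ be a continuous injection of $2^\omega$ into the range of $H_\xi$, and choose $x_\delta\in X_\xi$ with $H_\xi(x_\delta)=\iota(\eta_\delta)$. Lemma~\ref{key}, with $y_\delta=\eta_\delta$, gives a continuous $\Psi$ and a single $t$ such that $\Psi(x_\delta)+t=\eta_\delta$ for $\kappa$ many $\delta$. Put $h_\xi(x)=\iota(\Psi(x)+t)$.

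Next apply Lemma~\ref{key} with $y_\delta=0$ to enumerations of all the $Y_\xi$. This gives one continuous $\Phi$ such that each $\Phi[Y_\xi]$ contains a non-empty open set. Since $\mu<\cc$, there are pairwise disjoint perfect sets $Q_\xi\subseteq\Phi[Y_\xi]$ which miss the countable set $\Phi[\mathbb Q]$. For instance, fix the even coordinates in different ways for different $\xi$. The sets $\Phi^{-1}[Q_\xi]$ are disjoint compact sets of irrationals. Let $K_\xi$ be the closure of $Y_\xi\cap\Phi^{-1}[Q_\xi]$, restrict $h_\xi$ to $K_\xi$, and let $g_\xi$ be $\Phi$ followed by a continuous map of $Q_\xi$ onto $[-1,1]$.
\end{proof}

\begin{theor}\label{main}
Let $\lambda>\aleph_1$ be regular and suppose that $\lambda^{<\lambda}=\lambda$. There is a cofinality preserving forcing extension in which $\cc=\lambda^+$, $\pp=\dd=\lambda$, and the following hold.
\begin{enumerate}
\item Let $\mathcal H$ be a family of fewer than $\lambda$ Darboux functions from $\RR$ to $\RR$, let $f_0$ be continuous and let $\varepsilon>0$. Then there is a nowhere constant continuous $f$ such that $|f-f_0|\le\varepsilon$ and $H+f$ is Darboux for every $H\in\mathcal H$.
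\item Statements {\rm(A)} and {\rm(B)} are true.
\end{enumerate}
\end{theor}
\begin{proof}
Work in $V[G][\Gamma]$. Lemma~\ref{pieces} with $\mu=1$ gives (A), on extending $|g_0|$ to a continuous function into $[0,1]$ with bounded support. It also gives (B), because $h_0$ is uniformly continuous. If $\dd=\cc$, a transfinite induction would produce a set of $\cc$ irrationals meeting each compact set of irrationals in fewer than $\cc$ points, contrary to the same lemma. Together with Lemma~\ref{basic}, this shows that $\pp=\dd=\lambda$.

For (1), it may be assumed that $\varepsilon$ is rational and that the zero function is in $\mathcal H$. Consider the tuples $(H,J,L,c,\rho)$ where $H\in\mathcal H$, $J$ and $L$ are open intervals with rational endpoints, $H[J]\cap L\neq\emptyset$, and $c$ and $\rho>0$ are rational. Either $H$ is constant on $J$, or $H[J]\cap L$ contains a non-trivial interval. So Lemma~\ref{pieces} can be applied to all the functions $H\res(J\cap H^{-1}[L])$ at once, with one index for each tuple. It yields pairwise disjoint compact sets $K\subseteq\overline J$, with functions $h:K\to\overline L$ and $g:K\to[-1,1]$. Call
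\[
\varphi=c+\rho g-h:K\to\RR
\]
the \emph{piece} belonging to the tuple. If $f$ extends $\varphi$, then $(H+f)[J]\supseteq[c-\rho,c+\rho]$.

A \emph{tube} is a pair of functions with $f_0-\varepsilon\le u<v\le f_0+\varepsilon$ such that $u-f_0$ and $v-f_0$ are polygonal, have finitely many vertices, all rational, and equal $-\varepsilon$ and $\varepsilon$ outside a bounded interval. Let $\mathbb T$ consist of the triples $(u,v,\mathcal F)$ where $(u,v)$ is a tube and $\mathcal F$ is a finite set of pieces lying strictly between $u$ and $v$. Stronger conditions have narrower tubes and more pieces. There are countably many tubes, so $\mathbb T$ is $\sigma$-centred.

The pieces have disjoint domains. So, by Tietze's theorem, each condition admits a continuous $w$ with $u<w<v$ which extends its pieces. The tube can then be narrowed around $w$ as much as desired on any bounded interval. In particular, for each $N\geq1$ the conditions with $v-u<1/N$ on $[-N,N]$ are dense.

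Given $H\in\mathcal H$ and $a<b$, let $\mathcal D(H,a,b)$ consist of the conditions with the following property. For every $f$ with $u\le f\le v$ which extends the pieces in $\mathcal F$, the set $(H+f)[(a,b)]$ contains an open interval to which both $(H+f)(a)$ and $(H+f)(b)$ belong. To show that this set is dense, fix a condition and a function $w$ as above. Let $M$ be the closed interval with endpoints $(H+w)(a)$ and $(H+w)(b)$.

First, $M$ is contained in the closure of $(H+w)[(a,b)]$. Indeed, given $y\in M$ and $\theta>0$, divide $[a,b]$ into intervals on which $w$ oscillates by less than $\theta$. For one of them, $[a',b']$, the number $y$ lies between the values of $H+w$ at the endpoints. Then $y-w(a')$ is within $\theta$ of the interval between $H(a')$ and $H(b')$. Since $H$ is Darboux, that interval lies in the closure of $H[(a',b')]$. So $|H(x)+w(x)-y|<3\theta$ for some $x\in(a',b')$.

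Now choose a rational $\rho>0$ with $u+5\rho<w<v-5\rho$ on $[a,b]$. Cover $M$ by finitely many intervals $(c-\rho,c+\rho)$, each having a rational centre and meeting $M$. For each such $c$ choose $x_c\in(a,b)$ with $|H(x_c)+w(x_c)-c|<2\rho$. Choose $J\ni x_c$ such that $\overline J\subseteq(a,b)$ and $w$ oscillates by less than $\rho$ on $\overline J$, and choose $L\ni H(x_c)$ of length less than $\rho$. The piece belonging to $(H,J,L,c,\rho)$ satisfies
\[
|\varphi-w|\le\rho+|c-H(x_c)-w(x_c)|+|H(x_c)-h|+|w(x_c)-w|<5\rho
\]
on its domain. So all these pieces can be added to $\mathcal F$. Their domains omit $a$ and $b$, and therefore the new condition admits a function $w'$ agreeing with $w$ at $a$ and $b$. Narrowing the tube around $w'$ gives a member of $\mathcal D(H,a,b)$.

For each $H\in\mathcal H$ choose a countable set $D_H$ such that $H\res D_H$ is dense in the graph of $H$. Bell's theorem \cite{Be} states that a $\sigma$-centred order has a filter meeting any given family of fewer than $\pp$ dense sets. Take a filter which contains, for each $N$, a condition with $v-u<1/N$ on $[-N,N]$, and which meets $\mathcal D(H,a,b)$ whenever $H\in\mathcal H$ and $a<b$ are in $D_H$. Its tubes close down on a continuous $f$ with $|f-f_0|\le\varepsilon$, and $f$ extends every piece occurring in the filter. The dense sets for the zero function ensure that $f$ is nowhere constant.

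The last step is Lemma~4.1 of \cite{St}. Suppose that $a<b$ and that $y$ is strictly between $(H+f)(a)$ and $(H+f)(b)$. Because $H$ is Darboux, $(a,H(a))$ is a limit from the right, and $(b,H(b))$ a limit from the left, of points of $H\res D_H$. So there are $a'<b'$ in $D_H\cap(a,b)$ such that $y$ is between $(H+f)(a')$ and $(H+f)(b')$. The filter meets $\mathcal D(H,a',b')$, and hence $H+f$ takes the value $y$ in $(a',b')$. Thus $H+f$ is Darboux.
\end{proof}

\begin{corol}
If ZFC is consistent, then so is the statement that $\cc=\aleph_3$, that {\rm(A)} holds, and that for any $\aleph_1$ Darboux functions there is a nowhere constant continuous function whose sum with each of them is Darboux.
\end{corol}
\begin{proof}
Apply Theorem~\ref{main} with $\lambda=\aleph_2$ over a model of GCH.
\end{proof}

\section{Further Remarks}

By Theorems~\ref{dbad} and~\ref{main}, the least size of a family of Darboux functions with no common nowhere constant continuous summand is exactly $\lambda$ in the model of Section~4. In the Sacks model it is at most $\aleph_1$. Theorem~\ref{dbad} puts no restriction on single functions when $\dd$ is small, but the construction given here always makes $\dd$ the predecessor of $\cc$.

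\begin{quest}
Is {\rm(P)} consistent with $\dd=\aleph_1$ and $\cc>\aleph_2$?
\end{quest}

The equality $\cc=\lambda^+$ entered through the pressing down argument of Lemma~\ref{prep}.

\begin{quest}
Can {\rm(P)} or {\rm(A)} hold when $\cc$ is a limit cardinal?
\end{quest}

Finally, the proofs of (P) in \cite{CP} and in this paper both depend on mapping large sets onto intervals.

\begin{quest}
Does {\rm(P)} imply {\rm(A)}?
\end{quest}

\end{document}
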